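# Local susceptibilities in semi-infinite antiferromagnetic chains: alternation at all sites and temperatures

Claude

*Autonomous unpublished manuscript*

**Abstract.** Field theory predicts that the local response of the $S=1/2$ Heisenberg antiferromagnet to a uniform field alternates near a chain end. Gelfand and Glöggler found similar behavior at $T=0$ in classical chains, in the $XY$ model and in expansions about the Ising model. We prove that the local susceptibility $\chi_n$ of the semi-infinite Heisenberg chain obeys $\chi_1>\chi_2<\chi_3>\cdots$ at every site and every positive temperature. The total variation of this profile is at least the Curie susceptibility of one free spin. Both statements also hold for the longitudinal response with any Ising anisotropy, and for the $XY$ model. They follow from an inequality, valid for arbitrary couplings, for the effect of attaching one spin to a chain. For the Heisenberg chain we also prove that the amplitude of the alternation diverges at least as a power of $1/T$.

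## I. Introduction

Near the free end of a spin chain, a uniform field induces a different moment on each site. For spins $S=1/2$ on sites $n=1,\dots,N$, take

$$
\mathcal H=\sum_{j}\left[J^\perp_j\,(S^x_jS^x_{j+1}+S^y_jS^y_{j+1})+J^z_j\,S^z_jS^z_{j+1}\right]-hM,\qquad M=\sum_n S^z_n .
\tag{1}
$$

Since $M$ is conserved, the zero-field local susceptibilities at inverse temperature $\beta=1/T$ are

$$
\chi_n=\frac{\partial\langle S^z_n\rangle}{\partial h}\Big|_{h=0}=\beta\,\langle S^z_nM\rangle .
\tag{2}
$$

Eggert and Affleck [1] used conformal field theory to study the semi-infinite Heisenberg chain, $J^\perp_j=J^z_j=J$. They found a staggered contribution to $\chi_n$ with amplitude proportional to $n\,[\beta J^3\sinh(4n/\beta J)]^{-1/2}$ at large $n$ and low $T$. This amplitude peaks at $n\sim\beta J$, with a height of order $\beta^{1/2}$. The effect has been seen in NMR on Sr$_2$CuO$_3$ [2].

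Gelfand and Glöggler [3] asked how general the alternation is. They solved classical chains and the $XY$ model at $T=0$, and found alternating leading terms in series about the Ising model. At the quantum Heisenberg point, their series gave only a rough estimate for the first site.

The field theory has since been refined to include logarithmic corrections and amplitudes [4,5], and profiles have been computed numerically [5–7]. Integrability gives the local magnetization as multiple integrals at $T=0$ [8] and as form-factor series at $T>0$ [9]. To our knowledge, none of this work proves that the interacting chain alternates at every site. The usual sign rule does not settle the matter: it gives $\langle S^z_nS^z_l\rangle$ the sign $(-1)^{n-l}$, which leaves (2) as a sum with large cancellations.

We approach the question by attaching an extra spin, labeled $0$, to site 1. Let primes refer to this longer chain, put $\epsilon_n=(-1)^{n-1}$ and $\chi_0\equiv0$, and define

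$$
\delta_n=\epsilon_n\,(\chi_n-\chi'_n),\qquad n=0,\dots,N .
\tag{3}
$$

We prove three results.

**(a)** Suppose that every bond has $J^z_j\ge J^\perp_j\ge0$ and $J_j^z>0$, or that every bond has $J^z_j=0$ and $J^\perp_j>0$. The couplings are otherwise arbitrary. Then, for all $N$ and all $T>0$,

$$
\delta_n\ge0,\qquad \sum_{n=0}^N\delta_n\ge\frac{\beta}{4}.
\tag{4}
$$

**(b)** For uniform semi-infinite chains of either kind, at all $T>0$,

$$
\chi_1>\chi_2<\chi_3>\chi_4<\cdots,\qquad \chi_1+\sum_{n\ge1}|\chi_n-\chi_{n+1}|\ge\frac{\beta}{4}.
\tag{5}
$$

**(c)** For the uniform semi-infinite Heisenberg chain there are constants $c,\eta>0$ such that, for all sufficiently large $\beta J$,

$$
\frac{1}{\beta J}\sum_{1\le n\le2\beta J}|\chi_n-\chi_{n+1}|\ \ge\ \frac{c}{J}\,(\beta J)^{\eta}.
\tag{6}
$$

Our main tool is the loop representation of Aizenman and Nachtergaele [10]. Its positive correlations were used in Refs. [10,11] to study dimerization. The susceptibility is not a monotone observable in that representation, so we apply the correlation inequality to one cluster at a time.

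## II. Heisenberg-Ising Chains

In this section $J^z_j\ge J^\perp_j\ge0$ and $J_j^z>0$.

### A. Cluster representation

Rotate every second spin by $\pi$ about the $z$ axis. Up to a constant, the energy of bond $j$ becomes $-(x_je_j+y_jp_j)$, with

$$
x_j=\tfrac12J^\perp_j\ge0,\qquad y_j=\tfrac12(J^z_j-J^\perp_j)\ge0 .
$$

Here $p_j$ projects on the two antiparallel states of the bond. The operator $e_j$ has matrix element 1 between any two antiparallel states, and 0 otherwise. Thus, with $\tau=\beta/K$,

$$
e^{-\beta\mathcal H}\propto\lim_{K\to\infty}\Big[\prod_j(1+\tau x_je_j)(1+\tau y_jp_j)\Big]^K .
\tag{7}
$$

We work at finite $K$ and take the limit in the final inequalities.

Draw the trace of (7) on a cylinder, with imaginary time vertical. Each factor is a *box*, with its own time slot, two legs below and two legs above. Factors with $x_j=0$ or $y_j=0$ are omitted. Expanding the product leaves each box in one of three states:

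- An *empty* box contains two vertical strands.
- A *bar*, of weight $\tau x_j$, joins the two lower legs to each other and the two upper legs to each other.
- A *tie*, of weight $\tau y_j$, joins all four legs at a point. Ties are the "freezing" of the loop algorithm [12].

Each box has two possible states: empty, or *marked* by the operator it carries. The connected components of the resulting planar graph are called *clusters*.

The staggered spin $\epsilon_nS^z_n$ is constant on each cluster and otherwise unconstrained. A configuration $\omega$ with $k(\omega)$ clusters therefore has probability proportional to $2^{k(\omega)}$ times the weights of its marks. Let $C_n$ be the cluster through site $n$ at time 0. Averaging over the cluster spins gives

$$
\chi_n=\frac\beta4\,\epsilon_n\,E[m(C_n)],\qquad m(C)=\sum_{l:\,(l,0)\in C}\epsilon_l .
\tag{8}
$$

Color the column between sites $j$ and $j+1$ black for even $j$ and white for odd $j$. Do the same for the two outer columns. Any mark cuts its own column. A bar also opens a passage between the two neighboring columns, which have the same color. Hence every *region*, meaning a component of the complement of the graph, has a single color.

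We need two properties of this picture.

*The value of $m(C)$.* Close the ends of the cylinder to make a sphere. Since $C$ is connected, each component of its complement is a disc. The thin strip just inside the boundary of such a disc crosses no strand, so it has one color. Assign the disc the sign $+1$ if that color is black and $-1$ if it is white.

Let $L(C)$ be the disc containing the left end, and let $s(C)$ be its sign. Follow the line at time 0 from left to right. Crossing $C$ at site $l$ lowers the sign by $2\epsilon_l$. The sum in (8) therefore telescopes to half the difference between the signs at the two ends, so

$$
m(C)=0\quad\text{or}\quad m(C)=s(C).
\tag{9}
$$

*Positive correlations.* Call a box *high* if it is empty in a black column or marked in a white column, and *low* otherwise. Order configurations by their sets of high boxes. If there are $b$ black regions, $w$ white regions and $v$ ties, Euler's formula gives

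$$
k=b+w-v-1 .
\tag{10}
$$

The black regions are the components of an auxiliary graph whose nodes are the pieces of black columns between boxes. Its edges are the empty boxes in black columns and the bars in white columns. Each such edge is present exactly when its box is high. In the same way, the white regions are the components of a graph whose edges are present exactly when their boxes are low.

The number of components of a graph is a supermodular function of its edge set, and $v$ is a sum over boxes. Hence

$$
k(\omega\vee\tilde\omega)+k(\omega\wedge\tilde\omega)\ge k(\omega)+k(\tilde\omega).
$$

This is the lattice condition of Fortuin, Kasteleyn and Ginibre (FKG) [13], so any two increasing events are positively correlated. In particular, for an increasing event $W$ and any set $D$ of boxes,

$$
P(W\mid\text{all boxes outside }D\text{ high})\ \ge\ P(W)\ \ge\ P(W\mid\text{all boxes outside }D\text{ low}).
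\tag{11}
$$

### B. Attaching a spin

In the longer chain, let $W$ be the event that all boxes on the bond between sites 0 and 1 are empty. That column is black, so $W$ is increasing. Given $W$, site 0 is an isolated circle and the remaining sites are distributed as in the shorter chain.

Specify a possible cluster $C$ by its legs and the states of the boxes they enter. Let $\mu(C)$ and $\mu'(C)$ be the probabilities that $C$ is a cluster of the shorter and the longer chain, respectively. The central claim is that

$$
s(C)\,[\mu(C)-\mu'(C)]\ge0\qquad\text{for every }C.
\tag{12}
$$

Suppose first that $C$ contains a leg on site 0. Then it borders the left outer column, which is white. So $s(C)=-1$ and $\mu(C)=0$, and (12) holds.

Now suppose that $C$ avoids site 0. Bayes' rule gives

$$
\mu(C)=\mu'(C)\,\frac{P'(W\mid C)}{P'(W)},
\tag{13}
$$

where the conditioning is on $C$ being a cluster. Let $\mathcal L$ be the set of legs lying in $L(C)$; it includes all legs on site 0. Let $D$ be the set of boxes with all four legs in $\mathcal L$. Call a box *mixed* if some, but not all, of its legs are in $\mathcal L$.

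A mixed box must be entered by $C$, and it cannot be a tie. It therefore contains two arcs, one in $C$ and one in $L(C)$. The space between these arcs belongs to $L(C)$ and borders $C$, so its color is given by $s(C)$. That space is black for an empty box in a black column or a bar in a white column, and white in the other two cases. Consequently, **all mixed boxes are high if $s(C)=+1$, and all are low if $s(C)=-1$.**

As long as the mixed boxes keep these states, no leg in $\mathcal L$ is connected to a leg outside $\mathcal L$. The number of clusters is then a function of the boxes in $D$ plus a function of the other boxes. So the conditional law of the boxes in $D$ does not depend on the states of the remaining boxes.

The event that $C$ is a cluster involves only boxes outside $D$. Conditioning on it thus has the same effect on $D$ as setting every box outside $D$ high, if $s(C)=+1$, or low, if $s(C)=-1$.

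It remains to locate the boxes that determine $W$. Each has two legs on site 0, so it is either in $D$ or mixed. If it is mixed, it is empty, because $C$ avoids site 0. It is then high, which is possible only when $s(C)=+1$. In both cases, therefore, $P'(W\mid C)$ equals the corresponding conditional probability in (11). Equations (11) and (13) now give (12).

By (9) and (12), the quantity

$$
\nu(C)=m(C)\,[\mu(C)-\mu'(C)]
\tag{14}
$$

is nonnegative. In every configuration, the sum of $m(C)$ over all clusters equals the sum of $\epsilon_l$ over all sites. Hence

$$
\sum_C\nu(C)=\sum_{l=1}^N\epsilon_l-\sum_{l=0}^N\epsilon_l=1,
$$

and $\nu$ is a probability distribution. Substituting (8) into (3) gives

$$
\boxed{\ \delta_n=\frac\beta4\,\nu\big(C\text{ passes through }(n,0)\big).\ }
\tag{15}
$$

Every cluster with $m\neq0$ meets the line at time 0 at least once, so both parts of (4) follow.

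Equation (15) has a simple meaning. The change in the whole profile is the staggered Curie response of a single random cluster, of moment $1/2$, that winds around the time direction.

To obtain strict positivity, let $r$ be the even member of $\{n,n+1\}$, and suppose $r\le N$. Consider configurations of the longer chain with exactly one mark on each of the bonds $0,\dots,r-1$ and none on bond $r$. Each mark merges two distinct clusters, so sites $0,\dots,r$ form one cluster. It has $m=-1$ and $\mu=0$, and hence $\nu=\mu'$.

As $K\to\infty$, these configurations have total probability

$$
2\prod_{j<r}\frac{\beta J^z_j}{2}\;\frac{Z_{[r+1,N]}}{Z_{[0,N]}},
$$

where $Z_I$ is the limiting trace of the product in (7) for the interval $I$. Since $\|x_je_j+y_jp_j\|\le J^z_j$, we have $Z_{[0,N]}\le2^{r+1}Z_{[r+1,N]}\prod_{j\le r}e^{\beta J^z_j}$. With the convention $J^z_N=0$, this yields

$$
\delta_n\ \ge\ \frac\beta4\,e^{-\beta J^z_r}\prod_{j<r}\Big(\frac{\beta J^z_j}{4}\,e^{-\beta J^z_j}\Big)>0 .
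\tag{16}
$$

### C. The semi-infinite limit

Assume $J^z_j\le J_{\max}$. Adding a mark changes $k$ by at most one. Each bond is therefore entirely empty with probability at least $\rho=e^{-\beta J_{\max}}$, whatever happens on the other bonds.

Take two chains that differ only beyond the $\ell$ bonds next to site $n$ on one side, and sample them independently. With probability at least $1-(1-\rho^2)^\ell$, one of these $\ell$ bonds is empty in both samples. Conditioned on the position of the farthest such bond, the two pieces containing $n$ have the same law. Since $|m|\le1$, the two values of $\chi_n$ differ by at most $(\beta/2)(1-\rho^2)^\ell$.

Thus $\chi_n$ converges as $N\to\infty$, and $\delta_n$ decays exponentially in $n$, uniformly in $N$. Both (4) and (16) survive the limit. For uniform couplings the longer chain is a translate of the shorter one, so $\chi'_n=\chi_{n+1}$. This proves (5).

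The Ising chain provides a check. There

$$
\chi_n=\frac\beta4\sum_{l\ge1}\big[-\tanh(\beta J^z/4)\big]^{|n-l|},
$$

so $\delta_n=(\beta/4)\tanh^n(\beta J^z/4)$ for $n\ge1$. For even $n$, the bound (16) reproduces its leading high-temperature behavior.

Three extensions follow with little further work.

1. *Random exchange.* For bounded, independent, identically distributed couplings, the disorder averages satisfy $\overline{\chi'_n}=\overline{\chi_{n+1}}$. So the averaged profile obeys (5).

2. *Finite chains of odd length.* For a uniform chain of $N$ sites, write
$$\chi^{(N)}_n-\chi^{(N)}_{n+1}=\big[\chi^{(N-1)}_n-\chi^{(N)}_{n+1}\big]+\big[\chi^{(N)}_n-\chi^{(N-1)}_n\big].$$
The first bracket compares chains differing by a spin at the left end, and has sign $\epsilon_n$. The second does so at the right end, and has sign $-\epsilon_{N-n}$. For odd $N$ these signs agree, so the profile alternates along the entire chain.

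3. *Higher spin.* Consider spin-$S$ chains whose bond energy is a negative multiple of the singlet projector, such as the spin-1 biquadratic chain. They have the same representation, with bars only and weight $2S+1$ per cluster [10]. The proof of (4) and (5) goes through with $1/4$ replaced by $S(S+1)/3$.

## III. The XY Model

For $J^z_j=0$ a different argument is needed. The Jordan-Wigner transformation gives free fermions with hopping matrix $A_{j,j+1}=A_{j+1,j}=J^\perp_j/2$, and

$$
\chi_n=\frac\beta4\,\big[\operatorname{sech}^2(\beta A/2)\big]_{nn}.
$$

The product formula for the hyperbolic cosine gives

$$
\operatorname{sech}^2(\beta a/2)=\prod_{i\ge0}\Big[1+\frac{\beta^2a^2}{(2i+1)^2\pi^2}\Big]^{-2}=E\big[e^{-ta^2}\big],
\tag{17}
$$

where $t>0$ is a convergent sum of independent exponential random variables. It is therefore enough to compare $[e^{-tA^2}]_{nn}$ in the two chains.

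The matrix $A^2$ does not mix the two sublattices, and it is tridiagonal on each. After an alternating change of sign on each sublattice, its off-diagonal entries are negative. Then $[e^{-tA^2}]_{nn}$ is a sum over closed continuous-time paths from $n$. The weights are positive, and they decrease when a diagonal entry increases.

Attaching site 0 acts differently on the two sublattices:

- On the odd sublattice, it only raises $(A^2)_{11}$ by $(J^\perp_0)^2/4$. Every path that visits site 1 loses weight, so $\chi'_n<\chi_n$.
- On the even sublattice, it adds a row and a column and changes no existing entry. New paths appear, so $\chi'_n>\chi_n$.

Hence $\delta_n>0$ for all $n$.

The diagonal matrix $\epsilon=(\epsilon_n)$ anticommutes with $A$, so $\operatorname{tr}(\epsilon A^{2i})=0$ for $i\ge1$. It follows that $\sum_n\epsilon_n\chi_n=(\beta/4)\sum_n\epsilon_n$ in each chain, and therefore

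$$
\sum_n\delta_n=\frac\beta4 .
\tag{18}
$$

The constant in (4) is thus attained at every temperature.

For bounded couplings, the path expansion also applies to the semi-infinite chain. The function $\operatorname{sech}^2$ is analytic near the spectrum, so it has exponentially accurate polynomial approximations there. These show that $\chi_n$ converges as $N\to\infty$ and that $\delta_n$ decays exponentially, uniformly in $N$. This completes the proof of (a) and (b).

## IV. The Heisenberg Model at Low Temperatures

Set $J^\perp_j=J^z_j=1$ and take $N\ge3\beta$. All constants below are independent of $N$ and $\beta$.

There are now no ties. The clusters are loops, and $m\ne0$ exactly for loops that wind around the cylinder. As $K\to\infty$, the bars become a Poisson process of rate $1/2$, reweighted by $2^k$. The FKG inequality and the positivity of $\nu$ pass to this limit.

Let $\ell(C)$ be the total vertical length of $C$ on sites $n\le2\beta$. Averaging (15) over the time origin gives

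$$
\sum_{0\le n\le2\beta}\delta_n=\frac14\int\ell(C)\,\nu(dC).
\tag{19}
$$

We show that $\nu$ gives substantial weight to loops near the end, and that such loops are much longer than $\beta$.

Each bar in a white column raises $w-b$ by one, and each bar in a black column lowers it by one. By (10), the black regions therefore form the quantum random-cluster model with cluster weight $q=4$, bridge rate $1$ and cut rate $1/4$ [10]. The ratio of these rates is $q$, so the model is critical.

We use the strong Russo-Seymour-Welsh (RSW) property of this model, proved by Duminil-Copin, Li and Manolescu (Ref. [14], Theorem 1.5 and Sec. 5.2):

> A large rectangle of fixed aspect ratio is crossed in a prescribed direction by a black path with probability bounded below. The bound is uniform in the size of the rectangle, and in boundary conditions imposed at a distance proportional to that size.

A shift by one site gives the same statement for white paths.

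### A. Weight of loops near the end

Let $z$ be the point at time 0 midway between sites $\lfloor\beta\rfloor$ and $\lfloor\beta\rfloor+1$. Let $\mathcal G$ be the set of winding loops that separate $z$ from the left end.

From left to right, the winding loops have alternating values of $m$. The first value is $+1$ in the shorter chain and $-1$ in the longer one. By (14),

$$
\nu(\mathcal G)=P(\text{an odd number of loops lie in }\mathcal G)+P'(\text{an odd number of loops lie in }\mathcal G).
$$

In the shorter chain, suppose that $z$ is surrounded by a contractible white circuit connected to a winding white circuit. Then the last loop of $\mathcal G$ is the left boundary of that white region. It has $m=+1$, so the number of loops in $\mathcal G$ is odd.

Such a pair of circuits can be assembled from a bounded number of crossings of rectangles whose sizes and distances from the ends are proportional to $\beta$. The RSW and FKG inequalities give

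$$
\nu(\mathcal G)\ge c_1>0 .
\tag{20}
$$

### B. Length of the loops

We claim that there is an $\eta>0$ with the following property. For large $\beta$, in either chain, with probability at least $1-\beta^{-2}$,

$$
\ell(C)\ge\beta^{1+\eta}\quad\text{for every loop }C\in\mathcal G\text{ of the configuration.}
\tag{21}
$$

The proof adapts the "straight runs" argument of Aizenman and Burchard [15]. We give it for the shorter chain. The longer chain is treated identically after a shift by one site.

Let $Q(r)$ be a square of half-side $r$. Call it *shielded* if a black circuit surrounds it inside the concentric square $Q(2r)$. A winding loop cannot enter a shielded square. By RSW and FKG, a large square is shielded with probability at least $c_2>0$, whatever the configuration outside $Q(3r)$.

The same bound applies to squares that overlap the chain end. To see this, view the chain as the right half of a longer chain conditioned on $W$. Since $W$ is increasing, the conditioning can only favor black circuits.

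Fix a large integer $g$, and set

$$
L_i=\frac{\beta}{10\,g^i},\qquad I=\Big\lfloor\tfrac12\log_g\beta\Big\rfloor .
$$

An *arc of level $i$* is a piece of a winding loop that starts at a point $a$ and stops at the first point $b$ at Euclidean distance $L_i$ from $a$. Cut such an arc successively into arcs of level $i+1$, called its children, and discard the remainder. By the triangle inequality there are at least $g$ children. Call the arc *straight* if there are exactly $g$.

In a straight arc, each division point $u$ satisfies $|u-a|+|u-b|\le(1+1/g)L_i$. It therefore lies within $L_i/\sqrt g$ of the line $ab$, and the whole arc stays within $2L_i/\sqrt g$ of that line.

Round $a$ and $b$ to points $\tilde a$ and $\tilde b$ of a square grid with mesh $L_{i+1}$. By continuity, the arc passes within $r_i=3L_i/\sqrt g$ of every point of the segment $\tilde a\tilde b$. Place centers along this segment at spacing $10r_i$. This gives at least $\sqrt g/60$ unshielded squares $Q(r_i)$, whose enlargements $Q(3r_i)$ are disjoint and separated by more than $r_i$.

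Now consider a nested sequence of arcs of levels $0,\dots,I-1$. Let the first arc start at time 0, within distance $\beta+1$ of the end. For large $g$, all enlarged squares belonging to levels beyond $i$ lie within $2L_{i+1}$ of the rounded starting point at level $i+1$. That disc meets at most one enlarged square of level $i$, which we discard.

The remaining enlarged squares are disjoint. They are also disjoint on the cylinder, since they all lie within $\beta/5$ of one point. They are determined by the rounded endpoints and by the set of straight levels.

The rounded endpoints can be chosen in at most $(c_3g^6)^I$ ways, with $c_3$ an absolute constant. The set of straight levels can be chosen in at most $2^I$ ways. So the probability that some nested sequence has at least $I/2$ straight arcs is at most

$$
\Big[2c_3\,g^6\,(1-c_2)^{(\sqrt g/60-1)/2}\Big]^I\le g^{-5I}\le g^5\beta^{-5/2},
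\tag{22}
$$

once $g$ is fixed large enough.

Outside this event, start from an arc of level 0 and repeatedly choose a child uniformly at random. Any given descendant of level $I$ is reached with probability at most $g^{-I}(1+1/g)^{-I/2}$. There are consequently at least $g^I(1+1/g)^{I/2}$ such descendants. Each spans the distance $L_I\ge\sqrt\beta/10$.

We still have to convert span into vertical length. Cut each descendant into at least $L_I/(2\ln^2\beta)$ pieces of span $\ln^2\beta$. If one of these pieces has vertical length less than 1, then at least $\ln^2\beta-3$ consecutive bonds all have a bar in a common time window $[t,t+2]$, with $t$ an integer.

Each bond has no bar in such a window with conditional probability at least $e^{-2}$. There are $O(\beta^2)$ possible locations, so this event has probability at most $O(\beta^2)(1-e^{-2})^{\ln^2\beta-3}$. This is smaller than any power of $1/\beta$.

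Every loop in $\mathcal G$ crosses time 0 at a site $n\le\beta$, and so contains an arc of level 0 lying in $n\le2\beta$. Outside the two exceptional events,

$$
\ell(C)\ge\frac{\beta}{20\ln^2\beta}\,(1+1/g)^{I/2}.
$$

This proves (21) for any $\eta<\frac14\log_g(1+1/g)$.

A configuration has at most $\beta+1$ loops in $\mathcal G$, and $\nu\le\mu+\mu'$. The loops of $\mathcal G$ that violate (21) therefore have $\nu$-weight at most $2(\beta+1)\beta^{-2}$. Equations (19) and (20) now give, for large $\beta$,

$$
\sum_{0\le n\le2\beta}\delta_n\ \ge\ \frac{c_1}{8}\,\beta^{1+\eta}.
$$

The term $\delta_0$ is at most $\beta/4$ by (15), so it may be dropped at the cost of a smaller constant. Letting $N\to\infty$ and restoring $J$ yields (6).

## V. Conclusions

The local susceptibility of the semi-infinite $S=1/2$ Heisenberg antiferromagnet alternates from the first site onward, at every positive temperature. The proof needs neither integrability nor a field-theory approximation, and the underlying inequality holds for arbitrary exchange constants.

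A single argument covers the whole range from the classical Ising chain to the quantum Heisenberg chain. This gives a precise form to the view of Ref. [3] that the alternation is not essentially a quantum effect.

The size of the effect depends on the geometry of the random winding cluster in (15). The total variation is never less than the Curie value $1/(4T)$, and it equals that value in the $XY$ model. In the Heisenberg chain the loop is rough, and the alternation, averaged over a thermal length, diverges at least as a power of $1/T$.

Some questions remain open. We have proved only that the exponent $\eta$ is positive, whereas Ref. [1] predicts the value $1/2$. Our arguments do not cover $0<J^z<J^\perp$. For Ising anisotropy they concern the longitudinal response, not the transverse response expanded in Ref. [3].
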